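# Zero-cycles on quotients of multiple double covers: a proof on one line in projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu proved the generalized Bloch conjecture for zero-cycles on smooth models of quotients of multiple double covers of $\mathbb P^n$. His proof rests on the rational connectedness of Fano manifolds. We give a short proof that does not use this theorem. The required rational equivalences are written down explicitly over a line, which exists because $2d$ hypersurfaces in $\mathbb P^{n+d}$ have a common point when $d\le n$. The same argument gives Hu's theorem for products.

## 1. Introduction

We work over $\mathbb C$, and Chow groups have integer coefficients. Write $A_0(V)\subset \mathrm{CH}_0(V)$ for the subgroup of degree zero, and $H^{p,0}(V)=H^0(V,\Omega^p_V)$.

Let $n\ge2$. For $1\le i\le r$, let $B_i=(F_i=0)\subset\mathbb P^n$ be a smooth hypersurface of degree $2d_i$. Assume that $B=\sum B_i$ is reduced with simple normal crossings. Let $f:X\to\mathbb P^n$ be the fibre product of the double covers $z_i^2=F_i$. Its covering group is $G=\langle\tau_1,\dots,\tau_r\rangle\cong(\mathbb Z/2)^r$, where $\tau_i$ changes the sign of $z_i$ only.

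For $I\subseteq\{1,\dots,r\}$, put
$$d_I=\sum_{i\in I}d_i,\qquad z_I=\prod_{i\in I}z_i,$$
and let $\chi_I:G\to\{\pm1\}$ be the character by which $G$ acts on $z_I$. For a subgroup $H\subseteq G$, put $\mathcal I(H)=\{I:\chi_I|_H=1\}$.

**Theorem 1** (Hu [Hu2, Theorem 2.1]). *Let $H\subseteq G$ be any subgroup, and let $Y$ be any smooth projective variety birational to $X/H$. Then*
$$H^{p,0}(Y)=0\quad(0<p<n),\qquad p_g(Y)=\sum_{I\in\mathcal I(H),\ d_I>n}\binom{d_I-1}{n},\tag{1}$$
*and the following are equivalent:*

- (i) *$d_I\le n$ for every $I\in\mathcal I(H)$;*
- (ii) *$H^{p,0}(Y)=0$ for every $p>0$;*
- (iii) *$\deg:\mathrm{CH}_0(Y)\to\mathbb Z$ is an isomorphism.*

### Previous work

The substance of the theorem is (i)⇒(iii). Certain Calabi–Yau quotients were treated in [Hu1]. A proof of Bloch's conjecture for surfaces has been announced [OAI], but it concerns only $n=2$.

The only proof of Theorem 1 that I know is the one in [Hu2]. It follows the method of "enough automorphisms" of Inose–Mizukami and Barlow [IM, Ba]. For each $I$, Hu forms the partial cover $X_I$ given by the roots $z_i$, $i\in I$. He computes its canonical bundle and finds that $X_I$ is a Fano manifold when $d_I\le n$. The theorem of Campana and Kollár–Miyaoka–Mori [Ca, KMM] shows that $X_I$ is rationally connected, and a transfer formula carries the resulting relations back to $X$. Thus the key rational equivalences come from deformation theory, bend-and-break and reduction to positive characteristic. For (1), Hu uses the theorem that quotient singularities are rational.

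### What is new

The new part is Section 2. It produces the rational equivalences directly, from one polynomial identity. This removes the Campana–Kollár–Miyaoka–Mori theorem, together with the partial covers, their canonical bundles and the transfer formula. No other theorem on the existence of rational curves replaces it. We also avoid rational singularities, by a well-known local calculation (Lemma 4).

The sum over characters, the use of divisibility and the computation of $H^p(X,\mathcal O_X)$ are as in [Hu2], and are given in full below. The idea of finding a special line through a point by counting homogeneous equations is Roitman's, who used it for hypersurfaces of low degree [Ro]. It is also classical that multitangent lines of the branch divisor give rational curves on a double cover; compare [HK].

### Standard facts

We use Hodge symmetry, resolution of rational maps, and the following textbook facts about an arbitrary smooth projective variety $V$. All of these are also used in [Hu2].

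**(A)** A birational morphism $\widetilde V\to V$, with $\widetilde V$ smooth and projective, induces isomorphisms on $\mathrm{CH}_0$ and on $H^{p,0}$ [Fu, Example 16.1.11], [Ha, II.8.19 and Exercise II.8.8].

**(B)** The group $\mathrm{CH}_0(V)$ is generated by the points of any dense open subset, and $A_0(V)$ is divisible. Indeed, any two points lie on an irreducible curve. On its normalization, divisors can be moved off any finite set, and the Jacobian is divisible.

**(C)** (Mumford–Roitman; see [Vo, Theorem 3.13].) If $Z\subseteq V$ is closed and $\mathrm{CH}_0(Z)\to\mathrm{CH}_0(V)$ is onto, then $H^{p,0}(V)=0$ for $p>\dim Z$.

Fact (C) is the known converse of the generalized Bloch conjecture. It plays no part in (i)⇒(iii).

## 2. The relation

By construction, $f$ is finite and flat, and
$$f_*\mathcal O_X=\bigoplus_I\mathcal O_{\mathbb P^n}(-d_I),\tag{2}$$
where $G$ acts on the summand indexed by $I$ through $\chi_I$. In particular $h^0(\mathcal O_X)=1$, so $X$ is connected. It is smooth, because locally it is obtained by taking square roots of units and of distinct coordinates. On $X^\circ=X\setminus f^{-1}(B)$, the map $f$ is étale and its fibres are free $G$-orbits.

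**Lemma 2.** *Let $1\le d\le n$, and let $F$ be a polynomial on $\mathbb C^n$ of degree at most $2d$ with $F(0)=1$. There exist a nonzero $v\in\mathbb C^n$, numbers $a,b\in\mathbb C$, and $R\in\mathbb C[t]$ with $R(0)=1$, such that*
$$F(tv)=(1-at)(1-bt)\,R(t)^2 .$$

*Proof.* Put $R(t)=\prod_{j=1}^{d-1}(1-c_jt)$. For $1\le m\le 2d$, equality of the coefficients of $t^m$ is a homogeneous equation of degree $m$ in $(v,a,b,c_1,\dots,c_{d-1})$. These are $2d$ equations in $n+d+1>2d$ unknowns, so they have a nonzero solution. If $v$ were zero, the left side would be $1$, forcing $a$, $b$ and all $c_j$ to vanish too. Hence $v\ne0$. ∎

For $x\in X^\circ$, define
$$\theta_I(x)=\sum_{g\in G}\chi_I(g)\,[gx]\in\mathrm{CH}_0(X).$$
The class $\theta_\varnothing(x)=f^*[f(x)]$ is independent of $x$, since all points of $\mathbb P^n$ are rationally equivalent.

**Proposition 3.** *If $I\neq\varnothing$ and $d_I\le n$, then $\theta_I(x)=0$ for every $x\in X^\circ$.*

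*Proof.* Put $D_\pm=\sum_{\chi_I(g)=\pm1}[gx]$. We must show that $D_+\sim D_-$, where $\sim$ denotes rational equivalence on $X$.

Choose an affine chart $\mathbb C^n\subset\mathbb P^n$ with origin $f(x)$. Over this chart, the function $z=z_I/z_I(x)$ satisfies $z(gx)=\chi_I(g)$. Its square is a polynomial $F$ of degree at most $2d_I$ with $F(0)=1$. Apply Lemma 2 to $F$, and let $\ell\subset\mathbb P^n$ be the closure of the line $\{tv\}$, with coordinate $t$.

Let $C$ be the normalization of the curve $f^{-1}(\ell)$. It may be disconnected, but by flatness each component maps onto $\ell$. Since $f$ is étale over the origin, the zeros of $t$ on $C$ are the points $gx$, and they are simple. The rational function
$$w=\frac{z}{(1-bt)R(t)}$$
on $C$ satisfies
$$w(gx)=\chi_I(g),\qquad (w-1)(w+1)=\frac{(b-a)\,t}{1-bt}.\tag{3}$$

*Case $a\ne b$.* The last fraction in (3) vanishes exactly at the points $gx$, and simply. So the divisor of zeros of $w-1$ is $D_+$, and that of $w+1$ is $D_-$. These two functions have the same poles. Therefore
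$$\operatorname{div}\frac{w-1}{w+1}=D_+-D_- .$$

*Case $a=b$.* Now $w=\pm1$ on each component of $C$. Let $C_+$ be the union of the components on which $w=1$. By (3), the fibre of $C_+\to\ell$ over the origin is $D_+$.

Choose $i\in I$ and a point $q\in\ell\cap B_i$. Let $E$ be the fibre of $C_+\to\ell$ over $q$, taken with multiplicities and pushed forward to $X$. Then $D_+\sim E$, because $\ell\cong\mathbb P^1$. The involution $\tau_i$ fixes every point of $X$ over $q$, since $z_i=0$ there. As $\chi_I(\tau_i)=-1$, we get
$$D_-=\tau_{i*}D_+\sim\tau_{i*}E=E\sim D_+ .\qquad∎$$

## 3. Proof of Theorem 1

Let $u:X\dashrightarrow Y$ be the quotient map. Choose a birational morphism $\beta:\widetilde X\to X$, with $\widetilde X$ smooth and projective, such that $\pi=u\circ\beta$ is a morphism.

### Zero-cycles: (i)⇒(iii)

By (A), we may define $u_*=\pi_*\beta_*^{-1}:\mathrm{CH}_0(X)\to\mathrm{CH}_0(Y)$. Let $U\subseteq X^\circ$ be a dense $G$-stable open set over which $\beta$ is an isomorphism. Then $u_*[hx]=[u(x)]$ for $x\in U$ and $h\in H$.

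The $\chi_I$ with $I\in\mathcal I(H)$ are the characters of $G/H$. Their sum equals $|G/H|$ on $H$ and is zero elsewhere. Hence
$$|G|\,[u(x)]=\sum_{I\in\mathcal I(H)}u_*\theta_I(x)\qquad(x\in U).\tag{4}$$

Assume (i). By Proposition 3, the right side equals $u_*\theta_\varnothing(x)$, which is independent of $x$. The set $u(U)$ contains a dense open subset of $Y$, so (B) gives $|G|\,A_0(Y)=0$. Since $A_0(Y)$ is divisible, it is zero. This proves (iii).

### Holomorphic forms

**Lemma 4.** *$H^{p,0}(Y)\cong H^{p,0}(X)^H$ for all $p$.*

*Proof.* Since $\mathbb C(Y)=\mathbb C(X)^H$, the rational $p$-forms on $Y$ are the $H$-invariant rational $p$-forms on $X$. Regular forms on $Y$ pull back to regular forms on $\widetilde X$. By (A), it remains to show that if a rational form $\omega$ has a pole along a prime divisor $D\subset Y$, then $\pi^*\omega$ has a pole.

Take a prime divisor of $\widetilde X$ mapping onto $D$. Near its general point, $\pi$ is given in suitable analytic coordinates by $(s_1,s_2,\dots)\mapsto(s_1^e,s_2,\dots)$, with $D$ defined by the first coordinate. So a pole of order $m\ge1$ pulls back to a pole of order at least $em-(e-1)\ge1$. ∎

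By (2),
$$H^p(X,\mathcal O_X)=\bigoplus_IH^p(\mathbb P^n,\mathcal O(-d_I)).$$
This vanishes for $0<p<n$. For $p=n$, the $\chi_I$-eigenspace has dimension $\binom{d_I-1}{n}$ if $d_I>n$, and is zero otherwise. The characters $\chi_I$ are real, so by Hodge symmetry the eigenspaces of $H^{p,0}(X)$ have the same dimensions.

Lemma 4 now gives (1), and (1) gives (i)⇔(ii). Finally, (iii)⇒(ii) is (C) with $Z$ a point. This completes the proof of Theorem 1. ∎

## 4. Products

The same proof gives Hu's extension to products. Let $X_j\to\mathbb P^{n_j}$, for $1\le j\le k$, be covers as in Section 1, with groups $G_j$. Now put $X=\prod X_j$ and $G=\prod G_j$, and let $H\subseteq G$ be any subgroup.

The characters of $G$ are the products $\chi_{\mathbf I}=\prod_j\chi_{I_j}$, indexed by tuples $\mathbf I=(I_1,\dots,I_k)$. Call $\mathbf I$ *admissible* if $\chi_{\mathbf I}|_H=1$ and every nonempty $I_j$ satisfies $d_{I_j}>n_j$. For such a tuple, put
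$$n(\mathbf I)=\sum_{I_j\ne\varnothing}n_j,\qquad \mu(\mathbf I)=\prod_{I_j\neq\varnothing}\binom{d_{I_j}-1}{n_j}.$$
Let $s$ be the largest value of $n(\mathbf I)$ over admissible tuples.

**Theorem 5** (Hu [Hu2, Theorem 2.2]). *Let $Y$ be a smooth projective variety birational to $X/H$.*

1. *The number $h^{p,0}(Y)$ is the sum of $\mu(\mathbf I)$ over the admissible tuples with $n(\mathbf I)=p$.*
2. *The least dimension of a closed subset $Z\subseteq Y$ for which $\mathrm{CH}_0(Z)\to\mathrm{CH}_0(Y)$ is onto equals $s=\max\{p:H^{p,0}(Y)\ne0\}$.*
3. *The degree map on $\mathrm{CH}_0(Y)$ is an isomorphism if and only if $(\varnothing,\dots,\varnothing)$ is the only admissible tuple.*

*Proof.* The proof of Lemma 4 applies unchanged, and the Künneth formula then gives part 1. By (C), every $Z$ as in part 2 has dimension at least $s$.

Choose $u$ and $U\subseteq\prod X_j^\circ$ as in Section 3. Identity (4) holds for the same reason as before, with terms
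$$\theta_{\mathbf I}(x)=\theta_{I_1}(x_1)\times\dots\times\theta_{I_k}(x_k).$$
Exterior products respect rational equivalence [Fu, §1.10]. So by Proposition 3, only admissible tuples contribute.

Fix $o\in U$. Let $e_{\mathbf I}:X\to X$ replace $x_j$ by $o_j$ whenever $I_j=\varnothing$. Its image has dimension $n(\mathbf I)$. The open set $U'=U\cap\bigcap_{\mathbf I} e_{\mathbf I}^{-1}(U)$ contains $o$, so it is dense. Since $\theta_\varnothing$ is constant on each factor, (4) becomes
$$|G|\,[u(x)]=\sum_{\mathbf I\text{ admissible}}u_*\theta_{\mathbf I}(e_{\mathbf I}(x))\qquad(x\in U').\tag{5}$$

Let $Z$ be the closure of the union of the sets $u(U\cap g\,e_{\mathbf I}(X))$, for $g\in G$ and $\mathbf I$ admissible. It is nonempty, has dimension at most $s$, and supports the right side of (5). By (B), the cokernel of $\mathrm{CH}_0(Z)\to\mathrm{CH}_0(Y)$ is killed by $|G|$. This cokernel is also a quotient of the divisible group $A_0(Y)$, so it is zero. This proves part 2.

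If only $(\varnothing,\dots,\varnothing)$ is admissible, the right side of (5) is constant, and $A_0(Y)=0$ as in Section 3. Otherwise $s>0$, and $A_0(Y)\ne0$ by part 2. ∎
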